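\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bO}{\boldsymbol{\Omega}}

\begin{document}
\title[Cobordisms of singular maps]{A short proof of Ando's theorem on\\
cobordisms of singular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando's theorem expresses the cobordism group of maps with prescribed
singularities, for a class of singularities obeying the homotopy principle,
through the homotopy groups of two Thom spaces. We give a short proof which
covers all dimensions and both the unoriented and the oriented case. One
explicit family of quadratic maps turns stable formal maps into ordinary
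ones, and this yields both injectivity and surjectivity.
\end{abstract}
\maketitle

\section{Introduction}

Fix positive integers $n$ and $p$, a nonempty smooth $p$-manifold $P$, and an
order $2\leq k\leq\infty$. We write $J^k(m,q)$ for the space of $k$-jets of
germs $(\R^m,0)\to(\R^q,0)$, and call a subset \emph{invariant} if changes of
source and target coordinates preserve it. An open invariant set
$\mathcal O\subset J^k(m,q)$ determines an open subbundle
$\mathcal O(M,Y)\subset J^k(M,Y)$ for any manifolds $M^m$ and $Y^q$. A smooth
map $M\to Y$ is \emph{$\mathcal O$-regular} if all its jets lie in this
subbundle.

The set $\mathcal O$ satisfies the \emph{h-principle} if every continuous
section $s$ of $\mathcal O(M,Y)\to M$ can be deformed through sections to the
jet extension of an $\mathcal O$-regular map. It satisfies the
\emph{relative h-principle} if, whenever $s$ is already a jet extension near
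a closed set $C\subset M$, there is such a deformation which is stationary
near $C$.

Throughout, $\Omega\subset J^k(n,p)$ and $\Omega_\star\subset J^k(n+1,p+1)$
are nonempty open invariant sets such that $z\times\id\in\Omega_\star$ for
all $z\in\Omega$, where $\id$ is the identity of $\R$. An
\emph{$\Omega_\star$-cobordism} between $\Omega$-regular maps
$f_i:N_i\to P$ ($i=0,1$) of closed $n$-manifolds is an
$\Omega_\star$-regular map $W\to P\times[0,1]$, where $W$ is compact with
boundary $N_0\sqcup N_1$, which equals $f_0\times\id$ and $f_1\times\id$ on
collars $N_0\times[0,\delta]$ and $N_1\times[1-\delta,1]$. Disjoint union
makes the cobordism classes a monoid $\mathfrak N(n,P;\Omega,\Omega_\star)$.
Orienting $N_i$ and $W$, with product orientations on the collars, gives the
monoid $\mathfrak O(n,P;\Omega,\Omega_\star)$.

Let $\bO$ be the space of triples $(V,y,z)$, where $V$ is an $n$-plane in
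$\R^{n+\ell}$, $y\in P$, and $z:V\to T_yP$ is a jet in $\Omega$. Define
$\bO_\star$ likewise from $(n+1)$-planes $V\subset\R^{n+\ell}\oplus\R$ and
jets $V\to T_yP\oplus\R$ in $\Omega_\star$. In the oriented case the planes
are oriented. The complements $V^\perp$ form $\ell$-plane bundles
$\widehat\gamma^\ell_{\bO}$ and $\widehat\gamma^\ell_{\bO_\star}$. The map
$(V,y,z)\mapsto(V\oplus\R,y,z\times\id)$ is covered by a bundle map
$\mathbf b$ between them, and passing to Thom spaces we get
\begin{equation}\label{eq:T}
T(\mathbf b)_*:\lim_{\ell\to\infty}\pi_{n+\ell}
\bigl(T(\widehat\gamma^\ell_{\bO})\bigr)\longrightarrow
\lim_{\ell\to\infty}\pi_{n+\ell}
\bigl(T(\widehat\gamma^\ell_{\bO_\star})\bigr).
\end{equation}
Our purpose is to prove the main theorem of \cite{Ando}.

\begin{theorem}[{\cite[Theorem 1.1]{Ando}}]\label{main}
If $\Omega$ satisfies the h-principle and $\Omega_\star$ satisfies the
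relative h-principle, then there are isomorphisms
\[
\mathfrak n:\mathfrak N(n,P;\Omega,\Omega_\star)\to
\operatorname{Im}^{\mathfrak N}T(\mathbf b)_*,\qquad
\mathfrak o:\mathfrak O(n,P;\Omega,\Omega_\star)\to
\operatorname{Im}^{\mathfrak O}T(\mathbf b)_*
\]
onto the images of \eqref{eq:T} in the unoriented and the oriented case.
\end{theorem}

The two h-principles will be used only for the targets $P$ and
$P\times(0,1)$.

The Pontrjagin--Thom construction produces jets on a bundle which is
\emph{stably} isomorphic to the tangent bundle, whereas an h-principle needs
jets on the tangent bundle itself. This is the difficulty of the theorem,
since the stable isomorphism need not come from an actual one. The argument
in \cite[Section 4]{Ando} passes over this point (see Remark~\ref{gap}). We
rotate the stable isomorphism into an actual one outside finitely many discs,
and on the discs we write down the missing jets by formula \eqref{eq:S}. The
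same formula shows that the class in the target of \eqref{eq:T} is unchanged.
No obstruction is computed and no manifold is modified. Besides the classical
Pontrjagin--Thom theorem, we use only general position, Ehresmann's theorem
and the Morse lemma with parameters.

The plan of combining the Pontrjagin--Thom construction with an h-principle,
which we share with \cite{Ando}, goes back to Wells \cite{Wells} and
Eliashberg \cite{El}. Sadykov \cite{Sad} obtained a related description for
classes invariant under the contact group, with folds included and $p\geq2$
when $n\geq p$. He stresses the difference between stable and ordinary formal
solutions. For $n<p$ and stable singularities there are different methods,
due to Rim\'anyi and Sz\H{u}cs \cite{RS,Sz}.

The idea of paying for a destabilization with folds appears in Eliashberg,
Galatius and Mishachev \cite[Section 2.5]{EGM}. Galatius and Randal-Williams
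\cite[Section 5]{GRW} showed that tangential structures which exist on the
sphere can be destabilized, and Proposition~\ref{destab}(ii) is an explicit
instance of their principle. Kuroda \cite{Ku} treats arbitrary structures by
localizing the obstruction in discs, analysing the kernel of
$\pi_nSO(n+1)\to\pi_nSO$, and changing the bordism. For $n\geq2$ his results
would also serve in the proof of injectivity. Our jets $s_a$ are akin to
Ando's embedding of a Stiefel manifold in the space of regular and fold jets
\cite[Theorem 2.6]{Fold}. What we add is the family \eqref{eq:S}, which does
the work for both halves of the theorem, and the observation that the
h-principle itself supplies the fold which this family needs.

In Section 2 we restate \eqref{eq:T} in terms of bordism, and in Section 3 we
define $\mathfrak n$ and $\mathfrak o$. Section 4 contains the
destabilization. In Section 5 we deduce Theorem~\ref{main}.

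\section{Preliminaries}

We regard a jet between vector spaces as a polynomial map without constant
term, or as a power series if $k=\infty$. Let $\ep$ be the trivial line
bundle. An \emph{$\Omega$-field} on an $n$-plane bundle $\xi\to M$ is a
continuous map $g:M\to P$ with a continuous family of jets
$z_x:\xi_x\to T_{g(x)}P$ in $\Omega$. We denote it by $z$. An
\emph{$\Omega_\star$-field} on an $(n+1)$-plane bundle is defined in the same
way, with jets $\xi_x\to T_{g(x)}P\oplus\R$ in $\Omega_\star$.

Fix a Riemannian metric on $P$. Given a metric on $N$, the exponential maps
identify sections of $\Omega(N,P)$ with $\Omega$-fields on $TN$. Similarly, a
section of $\Omega_\star(W,P\times\R)$ is an $\Omega_\star$-field on $TW$
together with a continuous function $W\to\R$. For product metrics, the field
of $f\times\id$ is $j^kf\times\id$.

A \emph{stable isomorphism} from $\xi$ to $\eta$ is an isomorphism
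$\xi\oplus\ep^i\to\eta\oplus\ep^j$, taken up to homotopy and addition of
trivial summands. An \emph{$\Omega$-cycle} $(N,\xi,z,\phi)$ consists of a
closed $n$-manifold $N$, an $n$-plane bundle $\xi\to N$, an $\Omega$-field
$z$ on $\xi$, and a stable isomorphism $\phi$ from $TN$ to $\xi$. A
\emph{bordism} between two cycles is a compact manifold $W$ with boundary
$N_0\sqcup N_1$, carrying data $(\xi,z,\phi)$ of the same kind which restrict
to the given ones up to isomorphism. Here $TW|_{N_i}=TN_i\oplus\ep$ by means
of the inward normal on $N_0$ and the outward normal on $N_1$. Let
$\mathcal B$ be the bordism group of $\Omega$-cycles. Using $(n+1)$-plane
bundles and $\Omega_\star$-fields, still over closed $n$-manifolds, we obtain
the bordism group $\mathcal B_\star$ of \emph{$\Omega_\star$-cycles}. In the
oriented case $N$ and $W$ are oriented.

We recall the Pontrjagin--Thom theorem (\cite{Thom},
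\cite[Chapter II]{Stong}). For an $\ell$-plane bundle $\zeta$ with
$\ell\gg n$, the group $\pi_{n+\ell}(T(\zeta))$ is the bordism group of
closed $n$-manifolds $N\subset\R^{n+\ell}$ with a bundle map from the normal
bundle $\nu_N$ to $\zeta$. This identification is natural in $\zeta$ and
compatible with suspension. We need its usual tangential form.

\begin{lemma}\label{PT}
The homomorphism \eqref{eq:T} is identified with
\[
\Delta:\mathcal B\to\mathcal B_\star,\qquad
\Delta[N,\xi,z,\phi]=[N,\xi\oplus\ep,z\times\id,\phi].
\]
\end{lemma}

\begin{proof}
A bundle map $\nu_N\to\widehat\gamma^\ell_{\bO}$ consists of a subbundle
$\xi\subset\ep^{n+\ell}$, an $\Omega$-field $z$ on $\xi$, and an isomorphism
$\beta:\nu_N\to\xi^\perp$. As $\ell\gg n$, the homotopy class of $\beta$ is
the same thing as a stable isomorphism. The stable automorphisms of any
bundle over $N$ form the group $[N,O]$. Hence the class of $\beta$ and a
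stable isomorphism $\phi$ from $TN$ to $\xi$ determine each other by the
condition that $\phi\oplus\beta$ be stably the identity of $\ep^{n+\ell}$.
The same holds over bordisms, compatibly with restriction to the boundary.
The embedding $\xi\subset\ep^{n+\ell}$ may be forgotten, since for
$\ell\gg n$ it always exists and extends from the boundary over any bordism.
An orientation of $\xi$ amounts, through $\phi$, to one of $N$.

The argument for $\bO_\star$ is identical, with $TN\oplus\ep$ in place of
$TN$. Finally, $\mathbf b$ replaces $(\xi,z)$ by $(\xi\oplus\ep,z\times\id)$
and leaves $\beta$ unchanged.
\end{proof}

Everything below applies word for word with or without orientations.

\section{Homomorphisms $\mathfrak n$ and $\mathfrak o$}

Let $\omega$ stand for $\mathfrak n$ or $\mathfrak o$. For an
$\Omega$-regular map $f:N\to P$ of a closed manifold, put
\[
\omega[f]=\Delta[N,TN,j^kf,\id]\in\operatorname{Im}\Delta .
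\]
Let $F:W\to P\times[0,1]$ be an $\Omega_\star$-cobordism from $f_0$ to $f_1$,
and extend the metrics of the $N_i$ to a metric on $W$ which is a product
near the boundary. Then $(W,TW,j^kF,\id)$ is a bordism between the
$\Omega_\star$-cycles defining $\omega[f_0]$ and $\omega[f_1]$. Thus
$\omega[f]$ depends neither on the representative nor on the metric. Clearly
$\omega$ is additive.

\section{Preliminaries for Theorem \ref{main}}

A jet is \emph{regular} if its linear part has maximal rank. The regular jets
form a single dense orbit under coordinate changes, so $\Omega$ and
$\Omega_\star$ contain all of them. For $m\geq q$, a jet in $J^k(m,q)$ with
linear part $A$ is a \emph{fold of type $Q$} if $A$ has rank $q-1$ and the
quadratic part induces a nondegenerate form
$\ker A\to\operatorname{coker}A\cong\R$ equivalent to $\pm Q$. By the Morse
lemma with parameters, such a jet is $(u,w)\mapsto(u,Q(w))$ in suitable
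coordinates. So the folds of type $Q$ also form a single orbit.

\begin{lemma}\label{fold}
If $n\geq p$ and $\Omega$ satisfies the h-principle, then $\Omega$ contains a
fold.
\end{lemma}

\begin{proof}
The torus $T^n$ is parallelizable, so its tangent bundle has a constant
$\Omega$-field. The h-principle gives a null-homotopic $\Omega$-regular map
$f:T^n\to P$. If $f$ were a submersion, it would be a fiber bundle over a
component of $P$ by Ehresmann's theorem. Lifting the null-homotopy would then
deform the identity of $T^n$ into one fiber, which is impossible because a
map of degree one is onto.

Hence $\Omega$ contains a jet of rank less than $p$. Within the open set
$\Omega$, perturb its linear part to have rank $p-1$, and then its quadratic
part to make the form on the kernel nondegenerate.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{main}. If $n\geq p$, fix
a form $Q$ on $\R^{n-p+1}$ such that $\Omega$ contains a fold of type $Q$.
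Call a jet in $J^k(m,q)$, where $m-q=n-p$, \emph{good} if it is regular, or
if $n\geq p$ and it is a fold of type $Q$. A jet $z$ is good if and only if
$z\times\id$ is good. By invariance, and since
$\Omega\times\id\subset\Omega_\star$, both $\Omega$ and $\Omega_\star$
contain all good jets of their dimensions.

Let $m-q=n-p$. If $n\geq p$, let $L:\R^{m+1}\to\R^q$ be the projection onto
the first $q$ coordinates, and regard $Q$ as a form on $\R^{m+1}$ in the last
$m+1-q$ coordinates. If $n<p$, let $L:\R^{m+1}\to\R^q$ be the inclusion and
put $Q=0$. For $a$ in the unit ball of $\R^{m+1}$, define
$S_a:\R^{m+1}\to\R^q\times\R$ by
\begin{equation}\label{eq:S}
\begin{gathered}
S_a(x)=\bigl(Lw+Q(w)La,\ t-(1-|a|^2)Q(w)\bigr),\\
\text{where } t=\langle a,x\rangle \text{ and } w=x-ta.
\end{gathered}
\end{equation}
If $|a|=1$, then with respect to $\R^{m+1}=a^\perp\oplus\R a$ we have
\begin{equation}\label{eq:s}
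S_a=s_a\times\id,\qquad s_a:a^\perp\to\R^q,\quad s_a(w)=Lw+Q(w)La.
\end{equation}
For the last basis vector $e$ we have $s_e=L|\R^m$, because $Le=0$ or $Q=0$.

\begin{lemma}\label{good}
All the jets $S_a$, and hence all the jets $s_a$, are good.
\end{lemma}

\begin{proof}
The linear part $x\mapsto(Lw,t)$ has kernel $\ker L\cap a^\perp$. So $S_a$ is
regular unless $n\geq p$ and $a\perp\ker L$. In that case the kernel is
$\ker L$, the cokernel is a line, $|La|=|a|$, and
$\langle La,Lw\rangle=\langle a,w\rangle=(1-|a|^2)t$. The functional
$\mu(y,\tau)=\langle La,y\rangle-(1-|a|^2)\tau$ therefore satisfies
\[
\mu(S_a(x))=\bigl(|a|^2+(1-|a|^2)^2\bigr)\,Q(w).
\]
The right side has no linear term, and on $\ker L$ it is a positive multiple
of $Q(x)$. Thus $\mu$ identifies the cokernel with $\R$, and $S_a$ is a fold
of type $Q$.
\end{proof}

\begin{proposition}\label{destab}
\textup{(i)} For every $\Omega$-cycle $(N,\xi,z,\phi)$ there is an
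$\Omega$-field $z'$ on $TN$ such that
$\Delta[N,\xi,z,\phi]=\Delta[N,TN,z',\id]$.

\textup{(ii)} Let $(W,\xi,z,\phi)$ be a bordism of $\Omega_\star$-cycles with
$\xi=TW$ and $\phi=\id$ over $\partial W$. Then $z|\partial W$ extends to an
$\Omega_\star$-field $z'$ on $TW$.
\end{proposition}

\begin{proof}
Let $(M,m,q)$ be $(N,n,p)$ or $(W,n+1,p+1)$. Represent $\phi$ by an
isomorphism $TM\oplus\ep^r\to\xi\oplus\ep^r$, $r\geq1$, which is the identity
over $\partial M$. We first deform $\phi$ and $z$ relative to $\partial M$.
This does not change bordism classes.

Choose metrics on $TM$ and $\xi$ which agree over $\partial M$, and make
$\phi$ an isometry by polar decomposition. Let $e$ be the last basis vector
of $\ep^r$ and put $v=\phi(e)$. This is a section of a bundle of
$(m+r-1)$-spheres. A unit vector can be carried canonically to any
non-antipodal one by rotating the plane which they span. Composing $\phi$
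with small rotations of this kind, we make $v$ transverse to $-e$. If
$r\geq2$, then $v$ misses $-e$, so we can rotate $v$ to $e$ everywhere and
discard the last summand. We may therefore assume that $r=1$ and that $v=-e$
only on a finite set $X$ of interior points.

By density, a small deformation makes $z$ regular at $X$, and hence near $X$.
Scaling down the terms of degree at least two there, we make $z$ linear and
regular on a union $D$ of small disjoint closed discs centered at the points
of $X$. Trivialize $\xi$ orthonormally over $D$, and the target bundle of $z$
linearly, in such a way that
\[
z=L|\R^m=s_e\quad\text{on }D.
\]
Finally, rotate $v$ towards $e$, multiplying the angle by a cut-off function
which is $0$ near $X$ and $1$ outside $\operatorname{Int}D$. Now $v=e$
outside $\operatorname{Int}D$.

The isometry $\phi$ maps $TM$ onto $v^\perp$, which is $\xi$ outside
$\operatorname{Int}D$. On $D$ we view $v$ as a map to the unit sphere of
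$\R^{m+1}$. Over the same map $M\to P$ as before, define
\[
z'=\begin{cases}
z\circ(\phi|TM)&\text{outside }\operatorname{Int}D,\\
s_v\circ(\phi|TM)&\text{on }D.
\end{cases}
\]
The two formulas agree on $\partial D$, where $v=e$, and the second gives
good jets by Lemma~\ref{good}. So $z'$ is a field of the required kind on
$TM$, and it equals $z$ over $\partial M$. This proves (ii).

In case (i), the isomorphism $\phi:TN\oplus\ep\to\xi\oplus\ep$ gives
\[
\Delta[N,\xi,z,\phi]=[N,TN\oplus\ep,(z\times\id)\circ\phi,\id].
\]
The fields $(z\times\id)\circ\phi$ and $z'\times\id$ coincide outside
$\operatorname{Int}D$. By \eqref{eq:s}, on $D$ they are $S_e\circ\phi$ and
$S_v\circ\phi$. These are joined by the homotopy
\[
S_{(1-\lambda)e+\lambda v}\circ\phi,\qquad 0\leq\lambda\leq1,
\]
which is stationary on $\partial D$ and stays in $\Omega_\star$ by
Lemma~\ref{good}. This proves (i).
\end{proof}

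\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{PT} it suffices to show that $\omega$ is a bijection onto
$\operatorname{Im}\Delta$.

Suppose that $\omega[f_0]=\omega[f_1]$, and let $W$ be a bordism between the
cycles $(N_i,TN_i\oplus\ep,j^kf_i\times\id,\id)$. By
Proposition~\ref{destab}(ii), the fields $j^kf_i\times\id$ extend to an
$\Omega_\star$-field $z'$ on $TW$. Attach external collars
$N_0\times[0,\frac13]$ and $N_1\times[\frac23,1]$ with product metrics, and
extend $z'$ constantly along them. Extend the collar coordinate to a
continuous function on $W$ with values in $[\frac13,\frac23]$ off the
collars. This function and $z'$ define a section of
$\Omega_\star(\operatorname{Int}W,P\times(0,1))$ which equals
$j^k(f_i\times\id)$ on the collars. Apply the relative h-principle with the
closed subset
\[
C=N_0\times(0,\tfrac14]\ \cup\ N_1\times[\tfrac34,1)
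\]
of $\operatorname{Int}W$. We obtain an $\Omega_\star$-regular map
$\operatorname{Int}W\to P\times(0,1)$ equal to $f_i\times\id$ on $C$. It
extends over $\partial W$ to an $\Omega_\star$-cobordism from $f_0$ to $f_1$.
Hence $\omega$ is injective.

By Proposition~\ref{destab}(i), every element of $\operatorname{Im}\Delta$
has the form $\Delta[N,TN,z',\id]$. The h-principle deforms $z'$ to $j^kf$
for some $\Omega$-regular map $f:N\to P$, so this element is $\omega[f]$.
Hence $\omega$ is surjective.
\end{proof}

\begin{remark}\label{gap}
The change of jets on $D$ cannot simply be omitted. Let
$\alpha:S^{n+\ell}\to T(\widehat\gamma^\ell_{\bO})$ be transverse to $\bO$,
and let $N=\alpha^{-1}(\bO)$. In \cite[Section 4]{Ando} it is asserted that
the Gauss map of $N$ is homotopic to the composite of $\alpha|N$ with the
projection to the Grassmannian, so that $TN\cong\xi$. But let $n=2$, and let
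$\alpha$ collapse a framed tubular neighborhood of $S^2\subset\R^{2+\ell}$
onto a single fiber. Then $\xi$ is trivial and $TS^2$ is not.
Proposition~\ref{destab} replaces this step and its counterpart for $W$.
\end{remark}

\end{document}
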